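\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cL{{\mathcal L}}
\newcommand\G{{\Gamma}}

\title{Regular points in pseudo-geometric graphs:\\ a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Van Dam and Guo that describes the pseudo-geometric strongly regular graphs with a regular point in terms of an association scheme and a net. Three identities are read off from the eigenmatrix that defines a regular point, and both directions of the theorem then follow by counting common neighbours. The proof needs neither eigenvalue multiplicities nor the relation between the spectra of the two subconstituents.
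\end{abstract}

\section{Introduction}\label{sec:intro}

We give a short proof of the theorem of Van Dam and Guo \cite[Thm.~3.5]{DG} that describes the pseudo-geometric strongly regular graphs with a regular point. The theorem says that these are exactly the graphs obtained by gluing a net to a certain association scheme. Three identities are read off from the eigenmatrix of this scheme, and both directions then follow by counting common neighbours.

It is classical that a regular point of a generalized quadrangle gives rise to a net; see Payne and Thas \cite[1.3.1]{PT}. Ghinelli and L\"owe \cite{GL} found a four-class association scheme on the points that are not collinear with a regular point. Van Dam and Guo \cite{DG} took this scheme as the definition of a regular point in any strongly regular graph with the same parameters. Their theorem produces many new strongly regular graphs, and it partly settles a problem of Gardiner, Godsil, Hensel, and Royle \cite{GGHR}.

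The proof in \cite{DG} is the only earlier one that we know. It starts by showing that the neighbours of a regular point induce a disjoint union of cliques \cite[Lemma~3.1]{DG}. For this, the multiplicities of the second subconstituent are obtained from a result of Van Dam \cite{D} on graphs with four eigenvalues, the spectrum is transferred to the first subconstituent by the method of Cameron, Goethals, and Seidel \cite{CGS}, and the union of cliques is recognized from its spectrum. The net, and afterwards the converse, are derived from a system of block matrix equations.

We construct the incidence structure first and obtain the cliques last, which removes the spectral step. The key observation is that the second subconstituent, being a cover, already contains all $\lambda$ common neighbours of the ends of any edge between the two subconstituents. It follows at once that adjacent blocks are disjoint, and this forces a net. The same covering property reduces the converse to a small table. The definitions, the construction, and the theorems below are those of \cite{DG}, and our condition $(*)$ is one of the matrix equations of that paper, stated in words.

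Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:main}, we prove the characterization, Theorem~\ref{thm:main}, directly from these definitions. Section~\ref{sec:end} is not needed for that proof; there we show that the spectral step can also be removed from a second characterization in \cite{DG}.

\section{Preliminaries}\label{sec:prelim}

As in \cite{DG}, let $s\geq t\geq 2$ be integers. We put
\[
k=s(t+1),\qquad \lambda=s-1,\qquad \mu=t+1.
\]
A pair of vertices of a graph is \textsl{good} if it has $k$, $\lambda$, or $\mu$ common neighbours, according as the two vertices are equal, adjacent, or neither. A graph is \textsl{pseudo-geometric} if it is strongly regular with parameters $((s+1)(st+1),k,\lambda,\mu)$, that is, if it has $(s+1)(st+1)$ vertices and all pairs are good. The \textsl{subconstituents} $\G_1(v)$ and $\G_2(v)$ of a graph $\G$ are the subgraphs induced on the vertices at distance $1$ and $2$ from $v$. We use the same symbol for a graph and its adjacency matrix, and $J$ is an all-ones matrix.

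A \textsl{$(t+1)$-net of order $s$} has $s^2$ points and $s(t+1)$ blocks of size $s$. The blocks fall into $t+1$ \textsl{parallel classes}, each of which partitions the points, and blocks from different classes share exactly one point. In the \textsl{collinearity graph} of an incidence structure, two distinct points are adjacent if they lie on a common block.

Throughout, $\cH$ denotes a symmetric association scheme on a set $X$, with relations $I$, $B=B_1$, $B_2$, $B_3$, $B_4$ and eigenmatrix
\begin{equation}\label{eq:P}
P=\begin{bmatrix}
1 & (s-1)(t+1) & (s-1)(t^2-1) & t-1 & (s-1)t(s-t)\\
1 & s-1 & 1-s & -1 & 0\\
1 & s-t-1 & (t-1)(s-t-1) & t-1 & -t(s-t)\\
1 & -t-1 & t+1 & -1 & 0\\
1 & -t-1 & 1-t^2 & t-1 & t^2
\end{bmatrix}.
\end{equation}
Thus the relations are symmetric $01$-matrices with sum $J$, the space $\mathbb{R}^X$ is the direct sum of their common eigenspaces, and each row of $P$ lists their eigenvalues on one of these. The row sums $s^2t,0,0,0,0$ are the eigenvalues of $J$, so $|X|=s^2t$. If $s=t$, then $B_4=0$ and the last row and column are omitted.

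A vertex $v$ of a pseudo-geometric graph $\G$ is a \textsl{regular point} if $\G_2(v)$ is the relation $B$ of such a scheme. (In \cite{DG}, $B$ is said to generate the scheme. It always does so, since by \eqref{eq:count} below $B^2$ has the distinct entries $t$, $0$, $t+1$ on $B_2$, $B_3$, $B_4$.)

\section{Regular points by counting}\label{sec:main}

In this section, we first translate the eigenmatrix into two combinatorial properties of $B$. We then use these properties to prove both directions of the main theorem, Theorem~\ref{thm:main}.

\subsection{The scheme as a cover}

Let $F=I+B_3$. Then
\begin{equation}\label{eq:three}
F^2=tF,\qquad BF=B+B_2,\qquad \bigl(B+(t+1)I\bigr)\bigl(B+F-(s-1)I\bigr)=(t+1)J,
\end{equation}
as we can check on the rows of $P$. Indeed, $F$ has eigenvalues $t,0,t,0,t$, and the column of $B_2$ is the entrywise product of those of $B$ and $B_3$. In the last identity, the first factor vanishes on rows $4$ and $5$, the second vanishes on rows $2$ and $3$, and on row $1$ they equal $s(t+1)$ and $st$.

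The first identity says that $F$ is an equivalence relation with classes of size $t$. These $s^2$ classes are the \textsl{fibres}. Two distinct fibres are adjacent in the \textsl{quotient graph} $\hat B$ if $B$ has an edge between them.

\begin{lemma}\label{lem:cover}
\begin{enumerate}[(i)]
\item $B$ is a cover of $\hat B$: a vertex has exactly one neighbour in each fibre adjacent to its own, and no other neighbours.
\item In any graph that induces $B$ on $X$, all pairs from $X$ are good if and only if
\begin{itemize}
\item[$(*)$] any $x,y\in X$, distinct or not, have $t+1$, $1$, or $0$ common neighbours outside $X$, according as their fibres are equal, adjacent, or neither.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
The entry $(BF)_{xy}$ is the number of neighbours of $x$ in the fibre of $y$. As $BF=B+B_2$ is a symmetric $01$-matrix with zero diagonal, this number depends only on the fibres of $x$ and $y$, is at most $1$, and is $0$ if the fibres are equal. This proves (i). Expanding the last identity of \eqref{eq:three} gives
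\begin{equation}\label{eq:count}
B^2+\bigl((t+1)F+BF\bigr)=kI+\lambda B+\mu(J-I-B).
\end{equation}
Here $B^2$ counts common neighbours inside $X$, and the entries of $(t+1)F+BF$ are the numbers in $(*)$. This proves (ii).
\end{proof}

\subsection{The characterization}

Let $\cI$ be a $(t+1)$-net of order $s$ with block set $\cL$, and let $\phi$ be an isomorphism from $\hat B$ to the collinearity graph of $\cI$. The graph $\G(\cH,\cI,\phi)$ is defined on $\{v\}\cup\cL\cup X$, where $v$ is a new vertex. Starting from $B$, we join $v$ to every block, make each parallel class a clique, and join a block $\ell$ to all vertices of a fibre $W$ whenever $\phi(W)$ lies on $\ell$.

\begin{lemma}\label{lem:forward}
If $v$ is a regular point of a pseudo-geometric graph $\G$, with scheme $\cH$, then $\G=\G(\cH,\cI,\mathrm{id})$ for a $(t+1)$-net $\cI$ of order $s$ with collinearity graph $\hat B$.
\end{lemma}

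\begin{proof}
Let $\cL$ be the set of neighbours of $v$. By Lemma~\ref{lem:cover}(ii), $(*)$ holds, so all vertices of a fibre have the same $t+1$ neighbours in $\cL$. Let $\cI$ have the fibres as points and the elements of $\cL$ as blocks, with incidence given by adjacency in $\G$. Then $(*)$ says that each point is on $t+1$ blocks, that two points are on at most one block, and that the collinearity graph is $\hat B$. A block has $k-1-\lambda=st$ neighbours in $X$, so it has $s$ points.

\emph{Adjacent blocks are disjoint.} Let $x\in X$ be adjacent to the block $\ell$. By Lemma~\ref{lem:cover}(i), $x$ has a neighbour in each of the other $s-1$ fibres on $\ell$. These are all $\lambda$ common neighbours of $x$ and $\ell$, so no block is adjacent to both.

\emph{Disjoint blocks are adjacent.} A block meets exactly $st$ other blocks, namely $t$ in each of its points. It is therefore disjoint from exactly $k-1-st=\lambda$ blocks, and by the previous step these are its $\lambda$ neighbours in $\cL$.

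Two distinct non-adjacent blocks thus share a fibre. Its $t$ vertices and $v$ are all their $\mu$ common neighbours, so they have none in $\cL$. Hence $\G_1(v)$ is a disjoint union of cliques, and as it has valency $s-1$, there are $t+1$ cliques of size $s$. Each of them consists of $s$ disjoint blocks of size $s$, and so partitions the $s^2$ points. Therefore $\cI$ is a net with these cliques as parallel classes, and $\G=\G(\cH,\cI,\mathrm{id})$.
\end{proof}

\begin{lemma}\label{lem:converse}
Every graph $\G(\cH,\cI,\phi)$ is pseudo-geometric, and $v$ is a regular point of it.
\end{lemma}

\begin{proof}
We identify fibres with points by means of $\phi$. There are $1+s(t+1)+s^2t=(s+1)(st+1)$ vertices, and the second subconstituent of $v$ is $B$, so we only have to show that all pairs are good. Since $\cI$ is a net with collinearity graph $\hat B$, condition $(*)$ holds, and Lemma~\ref{lem:cover}(ii) takes care of the pairs from $X$. The common neighbours of the other pairs are distributed as follows, where $\ell,m$ are distinct blocks and $x\in X$.
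\[
\begin{array}{l|ccc|c}
\text{pair} & \text{in }\{v\} & \text{in }\cL & \text{in }X & \text{total}\\ \hline
v,v & 0 & s(t+1) & 0 & k\\
v\sim\ell & 0 & s-1 & 0 & \lambda\\
v\not\sim x & 0 & t+1 & 0 & \mu\\
\ell,\ell & 1 & s-1 & st & k\\
\ell\sim m & 1 & s-2 & 0 & \lambda\\
\ell\not\sim m & 1 & 0 & t & \mu\\
\ell\sim x & 0 & 0 & s-1 & \lambda\\
\ell\not\sim x & 0 & 1 & t & \mu
\end{array}
\]
The first six rows are immediate from the definition of a net. For the last two, let $W$ be the fibre of $x$. The common neighbours in $\cL$ are the blocks on $W$ that are disjoint from $\ell$. By Lemma~\ref{lem:cover}(i), those in $X$ correspond one-to-one to the points of $\ell$ that are adjacent to $W$ in $\hat B$. If $W$ is on $\ell$, this gives $0$ and $s-1$. Otherwise, one block on $W$ is parallel to $\ell$ and the other $t$ meet $\ell$ in $t$ distinct points, which gives $1$ and $t$.
\end{proof}

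Lemmas~\ref{lem:forward} and~\ref{lem:converse} together prove the theorem of Van Dam and Guo.

\begin{theorem}\label{thm:main}
Let $s\geq t$. The strongly regular graphs with parameters $((s+1)(st+1),s(t+1),s-1,t+1)$ that have a regular point are precisely the graphs $\G(\cH,\cI,\phi)$ for which
\begin{enumerate}[(i)]
\item the association scheme $\cH$ has eigenmatrix \eqref{eq:P};
\item the incidence structure $\cI$ is a $(t+1)$-net of order $s$;
\item $\phi$ maps the quotient graph $\hat B$ isomorphically onto the collinearity graph of $\cI$.
\end{enumerate}
\end{theorem}

Note that the proof never uses that a relation is nonempty or that all rows of $P$ occur. The case $s=t$, in which $\hat B$ is complete and $\cI$ is an affine plane, therefore needs no separate treatment. The same is true of $t=1$, if one allows $B_2=B_3=0$.

\section{Further observations}\label{sec:end}

Van Dam and Guo use their spectral lemma once more, to describe regular points in the language of generalized quadrangles \cite[Thm.~6.1]{DG}. There the spectrum gives the number of triangles in $\G_2(v)$, from which they deduce that $\G_2(v)$ is a cover. We follow their argument as far as the net, and then obtain the cover from the pigeonhole principle. For a set $S$ of vertices, $S^\perp$ denotes the set of vertices that are equal or adjacent to each vertex of $S$.

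\begin{theorem}\label{thm:span}
Let $v$ be a vertex of a pseudo-geometric graph $\G$. Then $v$ is a regular point if and only if every component of $\G_1(v)$ is a clique and $\{v,x\}^{\perp\perp}$ is a coclique of size $t+1$ for every $x$ in $\G_2(v)$.
\end{theorem}

\begin{proof}
Let $\cL$ and $X$ be the vertex sets of $\G_1(v)$ and $B=\G_2(v)$. By Lemma~\ref{lem:forward}, we may assume in both directions that $\G_1(v)$ consists of $t+1$ cliques of size $s$. Adjacent vertices of $\cL$ then have all their $\lambda$ common neighbours outside $X$. So $\{v,x\}^\perp$ contains one vertex from each clique, and $\{v,x\}^{\perp\perp}$ consists of $v$ and the class of vertices in $X$ with the same neighbours in $\cL$ as $x$. If $v$ is regular, then by $(*)$ this class is the fibre of $x$, which is a coclique of size $t$.

Conversely, suppose that these classes are cocliques of size $t$, and call them fibres. Each $\ell\in\cL$ is joined to $s$ of the $s^2$ fibres. Two non-adjacent vertices of $\cL$ have $\mu-1=t$ common neighbours in $X$, and so share exactly one fibre. We thus have a net; let $\hat B$ be its collinearity graph. Then $(*)$ holds.

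Two vertices of a fibre have all their $\mu$ common neighbours in $\cL$. Hence a vertex $x\in X$ has at most one neighbour in each fibre, and it has none in its own. If $\ell\in\cL$ is adjacent to $x$, then their $s-1$ common neighbours lie in $X$, so there is exactly one in each of the other $s-1$ fibres on $\ell$. As $\ell$ varies, this accounts for all $(t+1)(s-1)=k-\mu$ neighbours of $x$ in $X$. Thus $B$ is a cover of $\hat B$.

Let $F$ be the matrix of the relation of being in the same fibre. Then $F^2=tF$ and $BF=FB$, and \eqref{eq:count} follows from $(*)$ because all pairs are good. The span of $I,B,F,BF,J$ is therefore closed under multiplication. It is also spanned by the symmetric $01$-matrices
\[
I,\qquad B,\qquad B_2=BF-B,\qquad B_3=F-I,\qquad B_4=J-F-BF,
\]
which have sum $J$ and so form an association scheme. Their valencies are the first row of $P$. On a common eigenvector orthogonal to the all-ones vector, \eqref{eq:three} shows that $F$ has an eigenvalue $f\in\{0,t\}$ and that $B$ has eigenvalue $s-1-f$ or $-t-1$. These four possibilities give the other rows of $P$, the last of which is excluded if $s=t$, because then $B_4=0$. A scheme has as many common eigenspaces as nonempty relations, so all remaining rows occur, and $v$ is a regular point.
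\end{proof}

\end{document}
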